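\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}

\usepackage[OT2,T1]{fontenc}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}

\begin{document}

\title{\bf The Quaternionic Second Order Pole as a Double Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine found an analogue of Cauchy's formula for the second order
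pole that reproduces all Laurent polynomials on the complexified quaternions.
Its terms are the projectors onto the three irreducible components of this
space, and the middle term regularizes the scalar vacuum polarization.
We give a short proof of their theorem. A conformal map makes both poles
scalar, and Weyl's integration formula then reduces the problem to the residue
theorem in one variable. The outcome is an integral over a two-sphere that
shrinks to a point as the poles merge. The proof needs neither irreducibility
nor generators, and it extends the reproducing formula to all real analytic
functions on $U(2)$.
\end{abstract}

\section{Introduction}

Let $\HC$ be the algebra of complexified quaternions, realized as the
$2\times2$ complex matrices, so that the quaternionic norm is $N(Z)=\det Z$.
The part of the Laurent polynomials is played by the ring
$$
\Zh=\BB C[z_{11},z_{12},z_{21},z_{22},N(Z)^{-1}].
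$$
Frenkel and Libine \cite{FL2} split it under the conformal Lie algebra as
$\Zh=\Zh^-\oplus\Zh^0\oplus\Zh^+$ and study the integral
\begin{equation} \label{I}
(If)(Z_1,Z_2)=\frac i{2\pi^3}\int_{W\in U(2)}
\frac{f(W)\,dV}{N(W-Z_1)\cdot N(W-Z_2)}.
\end{equation}
Each of $Z_1$, $Z_2$ may lie in $\BB D^+=\{ZZ^*<1\}$ or in
$\BB D^-=\{ZZ^*>1\}$, so (\ref{I}) defines four functions $I^{++}f$,
$I^{+-}f$, $I^{-+}f$ and $I^{--}f$. Their boundary values on
$U(2)\times U(2)$ can be combined into
$$
\cI f=I^{++}f-I^{+-}f-I^{-+}f+I^{--}f.
$$
The main result of \cite{FL2} (Theorem 15, together with Theorem 12,
Corollary 14 and Remark 16) says, roughly, that
\begin{equation} \label{reproducing}
f(Z)=\lim_{Z_1,Z_2\to Z}(\cI f)(Z_1,Z_2),\qquad Z\in U(2),
\end{equation}
and that $I^{++}$, $-(I^{+-}+I^{-+})$ and $I^{--}$ become in the limit the
projectors onto $\Zh^+$, $\Zh^0$ and $\Zh^-$. The precise statement is
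Theorem \ref{main} below. For polynomials this is the Cauchy formula of
Bochner and Hua \cite{B,H}, see also \cite{FL1}. The difficulty lies in the two
mixed terms, which taken separately may diverge on the diagonal.

The proof in \cite{FL2} computes the action of the Lie algebra on all
$K$-types and deduces that the three components are irreducible. It then
evaluates (\ref{I}) on a generator of each component by matrix coefficient
expansions. For the generator $N^{-1}$ of $\Zh^0$ this produces two logarithms
whose singularities cancel, and the resulting limit is carried over to the rest
of $\Zh^0$ by equivariance. Quaternion-valued analogues are given in
\cite{FL3,FL4}; the scalar argument as it reappears in \cite{FL4} starts from
the same generator.

We compute $\cI f$ for all $f$ at once. At the pair of scalar matrices
$(i,-i)$ the answer is
\begin{equation} \label{mean-intro}
(\cI f)(i,-i)=\text{the mean of $f$ over the sphere of unit imaginary
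quaternions}.
\end{equation}
Indeed, at this pair the kernel depends only on the eigenvalues of $W$, and
the alternating sum retains just the residue with one eigenvalue at each pole.
Every pair with $N(Z_1-Z_2)\ne0$ is conformally equivalent to $(i,-i)$. When
$Z_1$ and $Z_2$ merge in timelike directions, the image of the sphere shrinks
to a point, which proves (\ref{reproducing}). Orthogonality of spherical
harmonics then shows which term accounts for which component.

Formula (\ref{mean-intro}) is a twofold version of the Sokhotski--Plemelj jump
formula. It agrees with Cutkosky's rule \cite{C}, by which a discontinuity of a
Feynman integral is an integral over the common zeros of the cut propagators.
The step that we share with \cite{FL2} is the conformal covariance of
(\ref{I}), and we include its proof. We do not discuss the anti de Sitter
deformation, which occupies the second part of that paper.

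In Section \ref{prelim} we fix notations, state the two classical facts that
we use and check covariance. In Section \ref{residue-section} we prove
(\ref{mean-intro}). In Section \ref{reproducing-section} we deduce
(\ref{reproducing}) for every real analytic function on $U(2)$
(Corollary \ref{limit}). In Section \ref{projector-section} we identify the
projectors (Theorem \ref{main}). Finally, Section \ref{remarks}, which is not
needed for the proof, compares our statement with the original one. In
particular, it shows that the restriction to timelike directions, which Frenkel
and Libine added in later work, cannot be dropped.

\section{Preliminaries} \label{prelim}

Complex numbers are identified with scalar matrices, $i$ always means the
scalar $\sqrt{-1}$, and $\|\cdot\|$ is the operator norm. A matrix lies in
$\BB D^+$ if it shortens every non-zero vector of $\BB C^2$, and in $\BB D^-$
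if it lengthens every such vector. We put
$dV=\frac14dw_{11}\wedge dw_{12}\wedge dw_{21}\wedge dw_{22}$ and orient $U(2)$
so that the invariant form
$$
dW=\frac i{2\pi^3}\,\frac{dV}{N(W)^2}
$$
is the Haar measure of mass one. In \cite{FL2} the cycle of integration is
$R\cdot U(2)$ with any $R>0$. Dilating $W$, $Z_1$, $Z_2$ by $R$ reduces this to
$R=1$.

Let $\cA\supset\Zh$ be the space of functions holomorphic on some neighborhood
of $U(2)$, that is, of real analytic functions on $U(2)$. We use (\ref{I}) for
all $f\in\cA$. The function $1/N$ is harmonic, i.e.\ killed by
$\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$, so $If$ is holomorphic
and harmonic in each variable.

The first classical fact concerns spherical harmonics \cite[Chapter IV]{SW}.
Let $\cH_n$ be the space of homogeneous harmonic polynomials of degree $n$.
Then the space of all polynomials is $\bigoplus_{n,k\ge0}\cH_nN^k$, and the
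spaces $\cH_n$ are mutually orthogonal on the sphere $SU(2)$ of unit
quaternions. Since $U(2)=U(1)\cdot SU(2)$ and $\cH_nN^k$ is homogeneous of
degree $n+2k$, the sum $\Zh=\bigoplus_{n\ge0,\,k\in\BB Z}\cH_nN^k$ is
orthogonal in $L^2(U(2))$. The spaces of \cite{FL2}, where $n$ is written as
$2l$, are
$$
\Zh^+=\bigoplus_{k\ge0}\cH_nN^k,\qquad
\Zh^0=\bigoplus_{-n-1\le k\le-1}\cH_nN^k,\qquad
\Zh^-=\bigoplus_{k\le-n-2}\cH_nN^k,
$$
and $\cH^+=\bigoplus\cH_n$, $\cH^-=\bigoplus\cH_nN^{-n-1}$.

The second fact is Weyl's integration formula \cite[Chapter VII]{W}. Write
$$
F^\natural(w_1,w_2)=\int_{U(2)}F\bigl(u\diag(w_1,w_2)u^{-1}\bigr)\,du
$$
for the mean of a continuous function $F$ over a conjugacy class. Then
$$
\int_{U(2)}F\,dW=\frac12\oint_{|w_1|=1}\oint_{|w_2|=1}
F^\natural(w_1,w_2)\,|w_1-w_2|^2\,
\frac{dw_1}{2\pi iw_1}\,\frac{dw_2}{2\pi iw_2}.
$$
On the unit circle $|w_1-w_2|^2=-(w_1-w_2)^2/(w_1w_2)$. Replacing $F$ with
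$FN^2$, we get the case $p=0$, $r=1$ of
\begin{equation} \label{Weyl}
\frac i{2\pi^3}\int_{p+rU(2)}F\,dV=-\frac12\oint_\gamma\oint_\gamma
F^\natural(w_1,w_2)\,(w_1-w_2)^2\,\frac{dw_1}{2\pi i}\,\frac{dw_2}{2\pi i},
\end{equation}
where $\gamma$ is the circle with center $p\in\BB C$ and radius $r>0$. The
general case follows by the substitution $W\mapsto p+rW$, which brings out a
factor $r^4$ on each side.

Next, let $U(2,2)$ be the group of block matrices
$h=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ such that
$a^*a-c^*c=d^*d-b^*b=1$ and $a^*b=c^*d$. Put
$$
hZ=(aZ+b)(cZ+d)^{-1},\qquad j(Z)=N(cZ+d),\qquad j'(Z)=N(a^*+Zb^*).
$$
The defining relations give
\begin{gather}
|(aZ+b)v|^2-|(cZ+d)v|^2=|Zv|^2-|v|^2,\qquad v\in\BB C^2, \label{form}\\
(a^*+Zb^*)(aW+b)-(c^*+Zd^*)(cW+d)=W-Z. \label{difference}
\end{gather}
Let $Z$ be unitary and $v\ne0$. The two vectors on the left of (\ref{form})
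have equal length, and they are not both zero because $h$ is invertible. So
$cZ+d$ and $a^*+Zb^*=Z(aZ+b)^*$ are invertible. By (\ref{form}) again, $h$
preserves $U(2)$ and, where defined, $\BB D^+$ and $\BB D^-$. It preserves the
orientation of $U(2)$ because $U(2,2)$ is connected.

The representations $\rho_1$, $\pi^0_l$ and $\pi^0_r$ of \cite{FL2} are those
in which $h^{-1}$ sends $f$ to
$$
f^h=\frac{f\circ h}{jj'},\qquad \frac{f\circ h}{j}\qquad\text{and}\qquad
\frac{f\circ h}{j'}
$$
respectively. Their differentials extend to the conformal Lie algebra
$\mathfrak{gl}(2,\HC)=\BB C\otimes\mathfrak u(2,2)$.

\begin{lem}[cf.\ Lemma 11 in \cite{FL2}] \label{covariance}
Let $f\in\cA$ and $h\in U(2,2)$. If $jj'$ does not vanish at
$Z_1,Z_2\in\BB D^+\sqcup\BB D^-$, then
$$
(If)(hZ_1,hZ_2)=j(Z_1)\,j'(Z_2)\cdot(If^h)(Z_1,Z_2).
$$
In particular, $I$ intertwines the actions $\rho_1$ and
$\pi^0_l\otimes\pi^0_r$ of $\mathfrak{gl}(2,\HC)$.
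\end{lem}

\begin{proof}
Setting $W=Z$ in (\ref{difference}) gives $hZ=(a^*+Zb^*)^{-1}(c^*+Zd^*)$, so
(\ref{difference}) can be written as
$hW-hZ=(a^*+Zb^*)^{-1}(W-Z)(cW+d)^{-1}$. Hence $h$ has Jacobian $(jj')^{-2}$
and
$$
N(hW-hZ)=\frac{N(W-Z)}{j'(Z)\,j(W)}=\frac{N(W-Z)}{j'(W)\,j(Z)},
$$
the second form being obtained by exchanging $Z$ and $W$. Substitute $hW$ for
$W$ in the integral $(If)(hZ_1,hZ_2)$, and use the first form for $Z_2$ and the
second for $Z_1$. The last assertion follows by differentiating at $h=1$.
\end{proof}

\section{The Double Residue at the Pair $(i,-i)$} \label{residue-section}

In this section we prove (\ref{mean-intro}). Let $S^2$ be the conjugacy class
of $\diag(i,-i)$ in $U(2)$, with its invariant measure $dq$ of mass one. This
is the sphere of unit imaginary quaternions. For a pair of signs
$\sigma=\sigma_1\sigma_2$, we say that $I^\sigma f$ {\em extends across} a
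point of $U(2)\times U(2)$ if, near that point, it is the restriction to
$\BB D^{\sigma_1}\times\BB D^{\sigma_2}$ of a function holomorphic on a full
neighborhood. The extension is again denoted by $I^\sigma f$.

\begin{prop} \label{residue}
For $f\in\cA$, all four functions $I^\sigma f$ extend across $(i,-i)$, and
$$
(\cI f)(i,-i)=\int_{S^2}f(q)\,dq.
$$
\end{prop}

\begin{proof}
Choose $0<\epsilon<\frac12$ so that $f$ is holomorphic within distance
$2\epsilon$ of $U(2)$, and consider the cycles
$$
\Gamma^{++}=(1+\epsilon)U(2),\quad \Gamma^{+-}=U(2)+i\epsilon,\quad
\Gamma^{-+}=U(2)-i\epsilon,\quad \Gamma^{--}=(1-\epsilon)U(2).
$$
Each $\Gamma^\sigma$ consists of the normal matrices with both eigenvalues on a
circle $\gamma^\sigma$. This circle encloses $i$ exactly when $\sigma_1=+$,
encloses $-i$ exactly when $\sigma_2=+$, and has distance $\epsilon$ from both
points. So the integral (\ref{I}) taken over $\Gamma^\sigma$ is holomorphic on
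$$
B=\{(Z_1,Z_2);\ \|Z_1-i\|<\epsilon,\ \|Z_2+i\|<\epsilon\}.
$$

We claim that it equals $I^\sigma f$ on
$B\cap(\BB D^{\sigma_1}\times\BB D^{\sigma_2})$. The integrand is a closed
form, so it is enough to dilate or translate $U(2)$ to $\Gamma^\sigma$ without
meeting a pole. For $\sigma=++$ and $--$ this is clear. For $\sigma=+-$, let
$0\le\delta\le\epsilon$ and $|v|=1$. We have
$$
|(Z-i\delta)v|^2=|Zv|^2-2\delta\im(v^*Zv)+\delta^2,
$$
while $\im(v^*Z_1v)>\frac12$ and $\im(v^*Z_2v)<-\frac12$. Thus $Z_1-i\delta$
stays in $\BB D^+$ and $Z_2-i\delta$ stays in $\BB D^-$, and there are no poles
on $U(2)+i\delta$. For $\sigma=-+$ we use the same identity with
$-\epsilon\le\delta\le0$. This proves the claim and gives the extensions.

Now $N(W-i)N(W+i)=(w_1^2+1)(w_2^2+1)$, where $w_1$, $w_2$ are the eigenvalues
of $W$. By (\ref{Weyl}),
$$
(I^\sigma f)(i,-i)=-\tfrac12(L^\sigma\otimes L^\sigma)\Phi,
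\qquad\text{where}\qquad
L^\sigma\phi=\frac1{2\pi i}\oint_{\gamma^\sigma}\frac{\phi(w)\,dw}{w^2+1}
$$
and $\Phi=(w_1-w_2)^2f^\natural(w_1,w_2)$. The function $\Phi$ is symmetric and
holomorphic for $w_1$, $w_2$ in the annulus $1-2\epsilon<|w|<1+2\epsilon$.
Write $L=L^{--}$. The residue theorem in this annulus gives
$$
L^{+-}=L+\alpha,\qquad L^{-+}=L+\beta,\qquad L^{++}=L+\alpha+\beta,
$$
with $\alpha\phi=\phi(i)/(2i)$ and $\beta\phi=-\phi(-i)/(2i)$. Since
$$
(L+\alpha+\beta)^{\otimes2}-(L+\alpha)^{\otimes2}-(L+\beta)^{\otimes2}
+L^{\otimes2}=\alpha\otimes\beta+\beta\otimes\alpha,
$$
we obtain
$(\cI f)(i,-i)=-(\alpha\otimes\beta)\Phi=\Phi(i,-i)/(2i)^2=f^\natural(i,-i)$.
\end{proof}

\section{The Reproducing Formula} \label{reproducing-section}

In this section we move Proposition \ref{residue} to an arbitrary pair
$Z_1,Z_2\in U(2)$ with $N(Z_1-Z_2)\ne0$ and then let the two points merge.

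The unitary matrix $Z_2^{-1}Z_1$ has eigenvalues $e^{i\theta_1}$,
$e^{i\theta_2}$ with $0<\theta_1,\theta_2<2\pi$. Let $G$ be the positive
definite matrix with the same eigenvectors and with eigenvalues
$\sqrt{\tan(\theta_1/4)}$, $\sqrt{\tan(\theta_2/4)}$. Then
$D=(1+iG^2)(1-iG^2)^{-1}$ is a unitary square root of $Z_2^{-1}Z_1$. In terms
of the midpoint $Z_0=Z_2D$ we have $Z_1=Z_0D$ and $Z_2=Z_0D^{-1}$.

\begin{thm} \label{mean}
For $f\in\cA$, all four functions $I^\sigma f$ extend across $(Z_1,Z_2)$, and
\begin{equation} \label{mean-formula}
(\cI f)(Z_1,Z_2)=\int_{S^2}f\bigl(Z_0(1+GqG)(1-GqG)^{-1}\bigr)\cdot
\frac{N(1+G^4)}{N(1-GqG)^2}\,dq.
\end{equation}
\end{thm}

\begin{proof}
The Hermitian matrices $c=\frac12(G^{-1}-G)$ and $d=\frac12(G^{-1}+G)$ commute
and satisfy $d^2-c^2=1$. Together with $a=Z_0d$ and $b=Z_0c$ they form an
element $h\in U(2,2)$. If $Q^2=-1$, then $Q-1=Q(Q+1)$, and therefore
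$$
aQ+b=\tfrac12Z_0(1+GQG)\,G^{-1}(Q+1),\qquad
cQ+d=\tfrac12(1-GQG)\,G^{-1}(Q+1).
$$
For $Q=\pm i$ and for $Q\in S^2$ this yields
$$
hQ=Z_0(1+GQG)(1-GQG)^{-1},\qquad j(Q)=\frac{N(1-GQG)\,N(Q+1)}{4N(G)}.
$$
In particular, $h$ sends $i$ to $Z_1$ and $-i$ to $Z_2$. By Lemma
\ref{covariance} and Proposition \ref{residue}, applied to $f^h$, the four
functions extend across $(Z_1,Z_2)$ and
$$
(\cI f)(Z_1,Z_2)=\int_{S^2}f(hq)\,\frac{j(i)\,j'(-i)}{j(q)\,j'(q)}\,dq.
$$
It remains to compute the weight. From $cd=dc$ and $N(1+XY)=N(1+YX)$ we get
$N(d+Qc)=N(d+cQ)$. So $j'=j/N(Z_0)$, and the weight is $j(i)j(-i)/j(q)^2$.
Since $N(1+i)N(1-i)=4=N(1+q)^2$, it equals $N(1+G^4)/N(1-GqG)^2$.
\end{proof}

Call a pair $Z_1,Z_2\in U(2)$ {\em timelike} if the eigenvalues of
$Z_2^{-1}Z_1$ lie both in the open upper half-plane or both in the open lower
half-plane. For such a pair $N(Z_1-Z_2)\ne0$.

\begin{cor} \label{limit}
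Let $f\in\cA$ and $Z\in U(2)$. Then $(\cI f)(Z_1,Z_2)\to f(Z)$ as
$Z_1,Z_2\to Z$ through timelike pairs.
\end{cor}

\begin{proof}
The function $\cI f$ is symmetric in $Z_1$, $Z_2$, so we may assume that
$0<\theta_1,\theta_2<\pi$. Then $\theta_1,\theta_2\to0$, hence $G\to0$ and
$Z_0\to Z$. The integrand in (\ref{mean-formula}) tends to $f(Z)$ uniformly
in $q$.
\end{proof}

\section{Projectors onto $\Zh^-$, $\Zh^0$ and $\Zh^+$}
\label{projector-section}

In this section we return to Laurent polynomials and show that each term of
$\cI$ sees only one component of $\Zh$.

\begin{lem} \label{vanishing}
The map $I^{++}$ kills $\Zh^-\oplus\Zh^0$ and sends $\Zh^+$ into
$\cH^+\otimes\cH^+$. The map $I^{--}$ kills $\Zh^0\oplus\Zh^+$ and sends
$\Zh^-$ into $\cH^-\otimes\cH^-$. The maps $I^{+-}$ and $I^{-+}$ kill
$\Zh^-\oplus\Zh^+$.
\end{lem}

\begin{proof}
In terms of the Haar measure,
\begin{equation} \label{Haar}
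(If)(Z_1,Z_2)=\int_{U(2)}f\,\kappa_{Z_1}\kappa_{Z_2}\,dW,\qquad
\kappa_Z(W)=\frac{N(W)}{N(W-Z)}.
\end{equation}
If $Z\in\BB D^+$, then $\overline{\kappa_Z}$ agrees on $U(2)$ with the harmonic
function $1/N(1-WZ^*)$. This function is holomorphic on a ball $\|W\|<r$ with
$r>1$, and so is $1/N(W-Z)$ when $Z\in\BB D^-$. Their homogeneous expansions
converge uniformly on $U(2)$. Thus $\overline{\kappa_Z}$ is a series of
harmonic polynomials if $Z\in\BB D^+$, and $\kappa_Z$ is a series of
polynomials divisible by $N$ if $Z\in\BB D^-$.

Hence $I^{++}f$ is the inner product of $f$ with the series of polynomials
$\overline{\kappa_{Z_1}\kappa_{Z_2}}$. It vanishes if $f$ is orthogonal to
$\Zh^+$. If $f\in\Zh^+$, only finitely many degrees contribute, so $I^{++}f$ is
a polynomial in $Z_1$, $Z_2$, harmonic in each. Similarly, $I^{+-}f$ is the
inner product of $f\kappa_{Z_2}$ with $\overline{\kappa_{Z_1}}$. It vanishes
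for $f\in\Zh^+$, because polynomials divisible by $N$ are orthogonal to
harmonic ones. The same holds for $I^{-+}$ by symmetry.

The remaining assertions follow by inversion. Let
$f^\vee(W)=N(W)^{-2}f(W^{-1})$. Since $N(W)W^{-1}$ is the quaternionic
conjugate of $W$ and conjugation preserves $\cH_n$, the map $f\mapsto f^\vee$
takes $\cH_nN^k$ to $\cH_nN^{-n-k-2}$. So it exchanges $\Zh^+$ with $\Zh^-$ and
preserves $\Zh^0$. Likewise, $\phi(Z)\mapsto N(Z)^{-1}\phi(Z^{-1})$ takes
$\cH^+$ to $\cH^-$. Substituting $W^{-1}$ for $W$ in (\ref{Haar}) gives
$$
(If)(Z_1,Z_2)=\frac{(If^\vee)(Z_1^{-1},Z_2^{-1})}{N(Z_1)\,N(Z_2)}
$$
on the dense set of invertible $Z_1$, $Z_2$, and inversion reverses both signs
in $I^\sigma$.
\end{proof}

We can now prove the theorem of Frenkel and Libine.

\begin{thm} \label{main}
Let $f=f^-+f^0+f^+\in\Zh^-\oplus\Zh^0\oplus\Zh^+$.
\begin{enumerate}
\item
Each $I^\sigma f$ has a limit from within
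$\BB D^{\sigma_1}\times\BB D^{\sigma_2}$ at every pair $Z_1,Z_2\in U(2)$ with
$N(Z_1-Z_2)\ne0$. The maps $I^\sigma$ and their boundary values are
$\mathfrak{gl}(2,\HC)$-equivariant.
\item
We have $I^{++}f=I^{++}f^+\in\cH^+\otimes\cH^+$,
$I^{--}f=I^{--}f^-\in\cH^-\otimes\cH^-$ and
$$
f^\pm(Z)=\frac i{2\pi^3}\int_{W\in U(2)}\frac{f(W)\,dV}{N(W-Z)^2},
\qquad Z\in\BB D^\pm.
$$
\item
The maps $I^{+-}$ and $I^{-+}$ kill $\Zh^-\oplus\Zh^+$ and, for $Z\in U(2)$,
$$
f^0(Z)=-\lim_{\substack{Z_1,Z_2\to Z\\ (Z_1,Z_2)\text{ timelike}}}
\bigl((I^{+-}+I^{-+})f\bigr)(Z_1,Z_2).
$$
In particular,
$$
f^0(Z)=-\lim_{\theta\to0}\lim_{s\to1}\Bigl(
(If)(se^{i\theta}Z,s^{-1}e^{-i\theta}Z)
+(If)(s^{-1}e^{i\theta}Z,se^{-i\theta}Z)\Bigr).
$$
\end{enumerate}
\end{thm}

\begin{proof}
The boundary values exist by Theorem \ref{mean}. The Lie algebra acts by
holomorphic differential operators, so the equivariance in Lemma
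\ref{covariance} passes to the holomorphic extensions. By Lemma
\ref{vanishing}, the boundary values satisfy
$$
I^{++}f=\cI f^+,\qquad -(I^{+-}+I^{-+})f=\cI f^0,\qquad I^{--}f=\cI f^-.
$$
Apply Corollary \ref{limit} to $f^+$, $f^0$ and $f^-$. The middle equation
gives part 3; its last formula uses the pairs $(e^{i\theta}Z,e^{-i\theta}Z)$,
which are timelike for $0<|\theta|<\pi/2$. The outer equations show that the
Laurent polynomials $(I^{++}f)(Z,Z)$ and $(I^{--}f)(Z,Z)$ agree with $f^+$ and
$f^-$ on $U(2)$. They then agree on its complexification $GL(2,\BB C)$, and
part 2 follows.
\end{proof}

\section{Remarks on the Statement} \label{remarks}

In this section we account for the differences in wording between Theorem
\ref{main} and \cite{FL2}.

\begin{rem}
Theorem 15 of \cite{FL2} takes the limit over all pairs with
$N(Z_1-Z_2)\ne0$. Frenkel and Libine later restricted it to timelike pairs;
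see, for example, the proof of Theorem 63 in \cite{FL4}. Formula
(\ref{mean-formula}) shows that the unrestricted limit does not exist. Let
$\delta=(\theta_1-\theta_2)/4$. In an orthonormal eigenbasis of $G$, the matrix
$q$ has diagonal entries $\pm it$ with $t$ uniformly distributed on $[-1,1]$,
and $N(1\pm GqG)=N(1+G^4)^{1/2}(\cos\delta\pm it\sin\delta)$. Hence
$$
(\cI N^{-1})(Z_1,Z_2)
=\frac1{N(Z_0)}\int_0^1\frac{dt}{\cos^2\delta+t^2\sin^2\delta}
=\frac1{N(Z_0)}\cdot\frac{2\delta}{\sin2\delta}.
$$
This is unbounded when $\theta_1\to0$ and $\theta_2\to2\pi$, that is, when the
eigenvalues approach $1$ from opposite half-planes.
\end{rem}

\begin{rem}
The first sentence of Theorem 15 in \cite{FL2} gives the diagonal value of
$(I^{+-}+I^{-+})f$, for $f\in\Zh^0$, as $f$. The correct value is $-f$, as in
both formulas for the projector in that theorem.

The target space, denoted there by $\overline{\cH\otimes\cH}$, is for us a
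space of (boundary values of) functions harmonic in each variable. It cannot be
taken to be the Hilbert tensor product. Indeed, by Section 6 of \cite{FL2},
$I^{+-}N^{-1}=\sum_{n\ge0}e_n/(n+1)$, where $e_n$ is the canonical tensor of
the dual pair $\cH_n$, $\cH_nN^{-n-1}$. The $e_n$ are orthogonal and have norm
$\sqrt{\dim\cH_n}=n+1$, so the series is not square summable.
\end{rem}

\begin{rem}
We have not used the fact that $\Zh^-$, $\Zh^0$, $\Zh^+$ are irreducible
submodules (Theorem 7 in \cite{FL2}). Their invariance is now a consequence:
each is the common kernel of two of the equivariant maps $I^{++}$,
$I^{+-}+I^{-+}$, $I^{--}$.

Irreducibility can be recovered by a shortened form of the $K$-type argument of
\cite{FL2}. The $\cH_nN^k$ are inequivalent irreducible
$U(2)\times U(2)$-modules, so a submodule is a sum of some of them. Its
orthogonal complement is also a submodule, since $f\mapsto f^h$ is unitary on
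$L^2(U(2))$ by the Jacobian found in Lemma \ref{covariance}. The image of the
Lie algebra contains $\partial_{22}$ and
$\sum_{r,s}z_{r1}z_{1s}\partial_{rs}+2z_{11}$, which send $z_{11}^nN^k$ to
$$
k\,z_{11}^{n+1}N^{k-1}\qquad\text{and}\qquad(n+k+2)\,z_{11}^{n+1}N^k.
$$
If two spaces $\cH_nN^k$ are linked by a non-zero coefficient here, a submodule
must contain both or neither. These links join every index $(n,k)$ of $\Zh^+$,
$\Zh^0$, $\Zh^-$ to $(0,0)$, $(0,-1)$, $(0,-2)$ respectively.
\end{rem}

\end{document}
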